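# A short proof of the sum–product estimate with exponent 135/101

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Wang and Zeng proved that $|AA|^{204}|A+A|^{301}\gtrsim |A|^{675}$ for every finite set $A\subset\mathbb R$. Their proof builds on four results, due to Solymosi, Rudnev–Stevens, Cushman and Shakan. We give a short proof from the Szemerédi–Trotter theorem alone. We choose a half of $A$ with least multiplicative energy against $AA$. Exchanging one element then gives the required additive information about the other half. No decomposition theorem or energy regularisation is needed.

## 1. Introduction

The sum–product problem of Erdős and Szemerédi [6] asks for the best exponent $\alpha$ such that $\max(|A+A|,|AA|)\ge |A|^{\alpha-o(1)}$. Over the reals, Elekes [4] obtained $5/4$ and Solymosi [13] obtained $4/3$. Konyagin and Shkredov [8] were the first to pass $4/3$. The gain over $4/3$ was later raised to $5/5277$ by Shakan [12], $2/1167$ by Rudnev and Stevens [10], $2/951$ by Bloom [1], and $10/4407$ by Cushman [3]. The exponent $2$ is false over the reals [2].

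To my knowledge, the best current lower bound is $135/101=4/3+1/303$, and its only previous proof is the original one.

**Theorem 1** (Zhang–Wang–Zeng [15]). *There are absolute constants $c,C>0$ such that every nonempty finite set $A\subset\mathbb R$ satisfies*
$$
|AA|^{204}\,|A+A|^{301}\ \ge\ \frac{c\,|A|^{675}}{\log^{C}(2+|A|)} .
$$
*In particular, $\max(|A+A|,|AA|)\gg_\varepsilon |A|^{135/101-\varepsilon}$ for every $\varepsilon>0$.*

### What is new

The contribution of this note is a simpler proof of Theorem 1 at full strength. Like [15], it follows the Konyagin–Shkredov strategy of playing a slope argument against an additive argument. It does without the imported machinery, in three ways.

1. **One exchange replaces the decomposition theorem.** The proof in [15] uses Shakan's parameters $d^+,d^\times$ and his decomposition [12, Theorem 1.10]. Even in Bloom's streamlined form [1], that decomposition is built by repeatedly extracting structured subsets, with two dyadic pigeonholings at each step. We choose one minimising subset and compare it with the result of a single swap (Lemma 2). The parameter $d^\times$ and third multiplicative energies disappear.

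2. **A greedy deletion replaces energy regularisation.** The proof in [15] uses [3, Lemma 1.7], which iterates until a $12/7$-energy stabilises and then selects a dyadic level of differences. We delete elements having many unpopular sums. This gives an inequality valid for every difference at once, so neither the $12/7$-energy nor the level set is needed (Section 4).

3. **The slope argument is direct.** The proof in [15] uses [10, Proposition 1] together with a dichotomy based on Solymosi's inequality. That proposition finds rich bunches of slopes, rich slopes within them, and popular points on those slopes. We discard half of the slopes at the start, after which one bound covers all overlaps (Section 5).

The only external result used is the Szemerédi–Trotter theorem. Ideas retained from earlier work are credited where they occur and are proved in full.

## 2. Set-up

Bounded $|A|$ is absorbed by the constants. Passing to the larger of $A\cap\mathbb R_{>0}$ and $(-A)\cap\mathbb R_{>0}$, we may assume that $A\subset\mathbb R_{>0}$ and $|A|\ge2$. Put
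$$
n=|A|,\qquad S=|A+A|,\qquad \Pi=AA,\qquad P=|\Pi|,
$$
so that $n\le S$ and $n\le P\le n^2$.

The symbol $\ll$ hides an absolute constant, and $\lesssim$ also hides a fixed power of $\log(2+n)$. Functions have finite support. Norms use counting measure, and $f*g(u)=\sum_v f(u-v)g(v)$.

**Szemerédi–Trotter theorem** [14]. *A set of $p$ points and a set of $l$ lines in $\mathbb R^2$ have $\ll (pl)^{2/3}+p+l$ incidences. Equivalently, for $j\ge2$, the number of lines containing at least $j$ of $p$ given points is $\ll p^2/j^3+p/j$.*

### The minimal half

Let $q(\lambda)=|\Pi\cap\lambda\Pi|$. Then $q(\lambda)=q(1/\lambda)$ and $q(1)=P$. Since $aA\subset \Pi\cap(a/b)\Pi$, we also have
$$
q(a/b)\ge n\qquad(a,b\in A). \tag{1}
$$

Among all subsets of $A$ of size $\lceil n/2\rceil$, choose $Y$ to minimise
$$
W=\sum_{y,y'\in Y}q(y/y').
$$
This is the multiplicative energy of $Y$ with $\Pi$; an energy of this kind is also used in [15]. Put
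$$
X=A\setminus Y,\qquad D=\frac{n^4P^3}{W^2}.
$$
We will use $X$ to prove
$$
n^{63}\lesssim D^{17}S^{29}, \tag{A}
$$
and $Y$ to prove
$$
D\lesssim P^{12}S^{16}n^{-36}. \tag{B}
$$
Substituting (B) into (A) gives $n^{675}\lesssim P^{204}S^{301}$, which is the first assertion of Theorem 1. The second follows because $675/505=135/101$.

## 3. The exchange argument

**Lemma 2.** *Every $x\in X$ satisfies $\sum_{y\in Y}q(x/y)\ge W/(3n)$.*

*Proof.* By averaging, some $y_0\in Y$ has $\sum_{y\in Y}q(y_0/y)\ge W/n$. Replacing $y_0$ by $x$ cannot decrease $W$, so
$$
\sum_{y\in Y\setminus\{y_0\}}q(x/y)\ \ge \sum_{y\in Y\setminus\{y_0\}}q(y_0/y)\ \ge\ \frac Wn-P .
$$
By (1), we also have $2\sum_{y\in Y}q(x/y)\ge n^2\ge P$. Add the two inequalities. ∎

Elekes's incidence construction [4] turns this into a convolution bound, of the kind called *control* in [1]. We need one elementary remark. If $f$ takes values in $\{0,1,\dots,n^{10}\}$, then $f=\sum_{j\ge1}1_{\{f\ge j\}}$ and
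$$
\sum_{j\ge1}|\{f\ge j\}|^{2/3}\le\sum_{j\le n^{10}}\frac{\|f\|_{3/2}}{j}\lesssim\|f\|_{3/2}. \tag{2}
$$

**Lemma 3.** *If $f$ takes values in $\{0,1,\dots,n^4\}$, then*
$$
\|1_X*f\|_3\lesssim D^{1/3}\|f\|_{3/2}.
$$

*Proof.* For finite sets $U,V\subset\mathbb R$, let $I(U,V)$ count the pairs $(u,v)\in U\times V$ with $u-v\in X$. We first show that
$$
I(U,V)\lesssim D^{1/3}(|U||V|)^{2/3}. \tag{3}
$$

Let $g(z)$ count the pairs $(y,\pi)\in Y\times\Pi$ with $y\pi=z$. Then $g\le n$, $\|g\|_1\le nP$ and $\|g\|_2^2=W$. By Cauchy–Schwarz, $\|g\|_{3/2}^3\le nPW$. For $x\in X$, Lemma 2 gives
$$
\sum_{\pi\in\Pi}g(\pi x)=\sum_{y\in Y}q(x/y)\ge \frac W{3n}.
$$
Writing $G_j=\{g\ge j\}$, we obtain
$$
\frac W{3n}\,I(U,V)\le\sum_{j=1}^n\#\{(u,v,\pi)\in U\times V\times\Pi:\ \pi(u-v)\in G_j\}.
$$
The $j$th term counts incidences between the points of $U\times G_j$ and the $P|V|$ distinct lines $u\mapsto\pi(u-v)$. By Szemerédi–Trotter and (2), the sum is
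$$
\begin{aligned}
&\ll\sum_{j=1}^n\Big((P|U||V||G_j|)^{2/3}+|U||G_j|+P|V|\Big)\\
&\lesssim (P|U||V|)^{2/3}(nPW)^{1/3}+nP(|U|+|V|).
\end{aligned}
$$
Therefore
$$
I(U,V)\lesssim D^{1/3}(|U||V|)^{2/3}+(D/P)^{1/2}\max(|U|,|V|).
$$
If the first term is the larger, (3) holds. Otherwise, square this bound and multiply by the trivial bound $I(U,V)\le n\min(|U|,|V|)$. Since $n\le P$, the result is $I(U,V)^3\lesssim D|U|^2|V|^2$, which is again (3).

Now let $h=1_X*f$, so that $h^2\le n^{10}$. By (3) and (2),
$$
\|h\|_3^3=\sum_{u-v\in X}h(u)^2f(v)
=\sum_{i,j\ge1}I\big(\{h^2\ge i\},\{f\ge j\}\big)
\lesssim D^{1/3}\|h^2\|_{3/2}\|f\|_{3/2}.
$$
Since $\|h^2\|_{3/2}=\|h\|_3^2$, the lemma follows. ∎

## 4. Proof of (A)

The count in Step 2 goes back to Schoen and Shkredov [11]. Requiring both sums in it to be popular is Cushman's refinement [3] of [10].

Put $m=|X|\ge n/3$ and $t=m^2/(8S)$.

**Step 1: deletion.** For $B\subset X$, write $\rho=1_B*1_X$, and call $s$ *popular* if $\rho(s)>t$. Start with $B=X$. As long as some $b\in B$ has more than $m/4$ unpopular sums in $b+X$, delete $b$ and update $\rho$.

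The nonnegative quantity $\sum_s\min(\rho(s),t)$ is initially at most $tS=m^2/8$. Each deletion lowers it by more than $m/4$, so there are at most $m/2$ deletions. We end with a set $B$ such that $|B|\ge m/2$ and, for every $b\in B$, at least $3m/4$ elements of $b+X$ are popular.

Fix this $B$ and the corresponding $\rho$. Define
$$
r=1_B*1_{-B},\qquad R(d)=\sum_s\rho(s)\rho(s+d).
$$
Then $R=1_X*1_{-X}*r$. In particular, $R>0$ on $B-B$. Lemma 3 gives
$$
\|r\|_3^3\le\|1_X*1_{-X}\|_3^3\lesssim Dn^2. \tag{4}
$$

**Step 2: an inequality for each difference.** Fix $d\in B-B$. The set $B_d=B\cap(B-d)$ has $r(d)$ elements. For each $b\in B_d$, at least $m/2$ elements $x\in X$ make both $b+x$ and $b+d+x$ popular. The resulting sums $b+x$ take at most $R(d)/t^2$ values, because each value contributes more than $t^2$ to $R(d)$. By Cauchy–Schwarz,
$$
\Big(\frac{m\,r(d)}2\Big)^2\le\frac{R(d)}{t^2}\,e(d),
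$$
where $e(d)$ counts the solutions of $b+x=b'+x'$ with $b,b'\in B_d$ and $x,x'\in X$.

In such a solution, the pairs $(b,b')$, $(b+d,b'+d)$ and $(x',x)$ all lie in $X^2$ and have the same difference. Hence $\sum_de(d)\le\|1_X*1_{-X}\|_3^3$. By (4),
$$
J:=\sum_{d\in B-B}\frac{r(d)^2}{R(d)}\lesssim \frac D{t^2}\ll\frac{DS^2}{n^4}. \tag{5}
$$

**Step 3: bounding $R$.** Let $F=1_{-X}*r$, so that $F\le n^2$ and $R=1_X*F$. Since $r$ is even, $\|F\|_3=\|1_X*r\|_3$. Cauchy–Schwarz gives the pointwise bound $R^2\le n\,(1_X*F^2)$. Applying Lemma 3 to $F^2$ and then to $r$, we get
$$
\|R\|_6^2\le n\|1_X*F^2\|_3\lesssim nD^{1/3}\|F\|_3^2\lesssim nD\|r\|_{3/2}^2 .
$$
Together with (5), this shows that $H:=J\|R\|_6$ satisfies
$$
H^2\lesssim D^3S^4n^{-7}\|r\|_{3/2}^2. \tag{6}
$$

**Step 4: Hölder's inequality.** On $B-B$ we have the identities
$$
r^{3/2}=\Big(\frac{r^2}R\Big)^{3/5}(R^6)^{1/10}\,r^{3/10},
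\qquad
r^2=\Big(\frac{r^2}R\Big)^{2/3}(R^6)^{1/9}(r^3)^{2/9}.
$$
Sum each one and apply Hölder's inequality. Since $\|r\|_1\le n^2$, this gives
$$
\|r\|_{3/2}\le(nH)^{2/5},\qquad \|r\|_2^3\le H\|r\|_3 .
$$
The first bound and (6) give $H^6\lesssim D^{15}S^{20}n^{-31}$. By Cauchy–Schwarz, $\|r\|_2^2=\|1_B*1_B\|_2^2\ge|B|^4/S$. The second bound and (4) therefore give
$$
\Big(\frac{n^4}S\Big)^9\ll\|r\|_2^{18}\le H^6\|r\|_3^6\lesssim D^{17}S^{20}n^{-27}.
$$
This is (A). ∎

## 5. Proof of (B)

We add points on nearby rays, following Solymosi [13], and group the rays into blocks, following Konyagin and Shkredov [8].

For $\lambda>0$, put $Y_\lambda=Y\cap\lambda^{-1}Y$. Then $|Y_\lambda|$ is the number of pairs in $Y^2$ with ratio $\lambda$. Thus
$$
W=\sum_\lambda|Y_\lambda|\,q(\lambda),\qquad E:=\sum_\lambda|Y_\lambda|^2\ge\frac{|Y|^4}{P},
$$
where the inequality is Cauchy–Schwarz.

The next lemma is a form of the "few sums, many products" principle [5, 9]. It uses the Katz–Koester inclusion [7] as in [10].

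**Lemma 4.** *Let $\lambda>0$, and let $Z\subset\mathbb R$ have at most $2n$ elements. The number $N$ of pairs $(z,z')\in Z^2$ with $z-z'\in Y_\lambda$ satisfies*
$$
n^2N^2\lesssim q(\lambda)\,E^{1/2}|Z|^3 .
$$

*Proof.* For each such pair and each $y\in Y$, the number $y(z-z')$ lies in $\Pi\cap\lambda^{-1}\Pi$, a set of size $q(\lambda)$. By Cauchy–Schwarz, $(N|Y|)^2\le q(\lambda)T$, where $T$ counts the solutions of
$$
y(z_1-z_2)=y'(z_3-z_4)\ne0\qquad(y,y'\in Y,\ z_i\in Z).
$$
In each solution, $(z_1,z_3)$ and $(z_2,z_4)$ are distinct points on a line of slope $y/y'$.

Let $\ell$ range over the lines of positive slope $\mu(\ell)$ that contain $N_\ell\ge2$ points of $Z^2$. Then
$$
T\le\sum_\ell|Y_{\mu(\ell)}|\,N_\ell^2
\le\Big(\sum_\ell|Y_{\mu(\ell)}|^2N_\ell\Big)^{1/2}\Big(\sum_\ell N_\ell^3\Big)^{1/2}.
$$
The first sum on the right is at most $E|Z|^2$, because parallel lines are disjoint. For the second, note that $N_\ell\le|Z|$. For $2\le j\le|Z|$, Szemerédi–Trotter gives $\ll|Z|^4/j^3$ lines with $N_\ell\ge j$, so the second sum is $\lesssim|Z|^4$. Hence $T\lesssim E^{1/2}|Z|^3$. ∎

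**Step 1: choosing the slopes.** By dyadic pigeonholing, there are an integer $1\le\tau\le n$ and a set of $\gtrsim E/\tau^2$ slopes $\lambda$ with $|Y_\lambda|\ge\tau$. Keep the half of them, rounded up, with the smallest values of $q(\lambda)$. Call this set $\Lambda$, and put $L=|\Lambda|$.

For each $\lambda\in\Lambda$, at least $L$ of the original slopes each contribute at least $\tau q(\lambda)$ to $W$. Hence
$$
L\tau^2\gtrsim E,\qquad q(\lambda)\le\frac W{L\tau}\quad(\lambda\in\Lambda). \tag{7}
$$

For each $\lambda\in\Lambda$, choose a set $Q_\lambda$ of exactly $\tau$ points $(y,\lambda y)$ with $y\in Y_\lambda$. If $\lambda\ne\mu$, then $Q_\lambda+Q_\mu$ consists of exactly $\tau^2$ points of $(A+A)^2$. They lie strictly between the rays of slopes $\lambda$ and $\mu$.

**Step 2: all overlaps are small.** Let $\sigma\le\tau^2$ be the largest size of
$$
(Q_{\lambda_1}+Q_{\lambda_2})\cap(Q_{\lambda_3}+Q_{\lambda_4})
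$$
over distinct two-element subsets $\{\lambda_1,\lambda_2\}$ and $\{\lambda_3,\lambda_4\}$ of $\Lambda$. Put $\sigma=0$ if $L\le2$. We claim that
$$
\sigma^2\lesssim\eta\,\tau^4,\qquad\text{where }\ \eta=\frac{W}{n^2E^{1/2}}. \tag{8}
$$

Take an intersection of size $\sigma$, labelled so that $\lambda_4\notin\{\lambda_1,\lambda_2\}$. A common point gives an equation $p_1+p_2=p_3+p_4$ with $p_i=(y_i,\lambda_iy_i)\in Q_{\lambda_i}$. Eliminating $y_4$ gives
$$
c_1y_1+c_2y_2=y_3\in Y_{\lambda_3},\qquad c_i=\frac{\lambda_i-\lambda_4}{\lambda_3-\lambda_4}\ne0\quad(i=1,2).
$$
Let $Z$ consist of the $\tau$ possible values of $c_1y_1$ and the $\tau$ possible values of $-c_2y_2$. The pair $(c_1y_1,-c_2y_2)\in Z^2$ determines the common point. Lemma 4 and (7) now give
$$
\sigma^2\lesssim\frac1{n^2}\cdot\frac W{L\tau}\cdot E^{1/2}\tau^3
=\eta\,\tau^4\cdot\frac{E}{L\tau^2}\lesssim\eta\,\tau^4,
$$
which is (8).

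**Step 3: counting in blocks.** Let $k$ be the largest integer with $1\le k\le L$ and $k^2\sigma\le\tau^2$. Then
$$
k^4\gtrsim1/\eta. \tag{9}
$$
Indeed, if $k<L$, then $4k^2\sigma>\tau^2$ and (8) applies. If $k=L$, use $W\gg n^3$ from (1) and $E\lesssim Ln^2$ from (7) to get $1/\eta\lesssim L^{1/2}\le k^4$.

Next we show that
$$
S^2\gg kL\tau^2. \tag{10}
$$
For $L=1$ this follows from $S\ge\tau$. Otherwise, put $k'=\max(k,2)$ and form $\lfloor L/k'\rfloor$ disjoint blocks of $k'$ consecutive slopes of $\Lambda$.

Each block gives $p=\binom{k'}2$ sets $Q_\lambda+Q_\mu$. Since $p\le k^2$, we have $p\sigma\le\tau^2$. By inclusion–exclusion, the union of these sets has at least
$$
p\tau^2-\binom p2\sigma\ge\frac{p\tau^2}2\gg k^2\tau^2
$$
points. There are $\gg L/k$ blocks, and their unions lie in disjoint sectors. All these points belong to $(A+A)^2$, which proves (10).

By (7), (9) and (10),
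$$
S^8\gtrsim \frac{E^4}{\eta}=\frac{n^2E^{9/2}}W .
$$
Since $E\gg n^4/P$, it follows that
$$
D=\frac{n^4P^3}{W^2}\lesssim\frac{P^3S^{16}}{E^9}\ll\frac{P^{12}S^{16}}{n^{36}}.
$$
This is (B), and the proof of Theorem 1 is complete. ∎
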